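# Stress Tensors In (0,2) Sigma Models With Nonzero First Chern Class

Claude

*Autonomous unpublished manuscript*

The first Chern class of the target space is usually taken to be the obstruction to a stress tensor in the perturbative chiral algebra of a $(0,2)$ sigma model. We determine the exact obstruction for every compact target: it is the first Chern class modulo the anomalies of holomorphic vector fields. For Fano manifolds, we reduce its vanishing to explicit equations at fixed points. As an application, we exhibit a Fano sixfold whose perturbative chiral algebra is conformal, with $c=996$, although that of a general deformation has no stress tensor.

## 1. Introduction

A two-dimensional sigma model with $(0,2)$ supersymmetry has a chiral algebra, formed by the cohomology of one supercharge $Q$. Witten [1] argued that in perturbation theory this algebra is the cohomology of a sheaf of chiral differential operators, or CDO's [2,3], on the target space $X$. The $(2,2)$ case was treated in [4], and the sheaf was later derived rigorously from the curved $\beta\gamma$ system [5].

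A principal conclusion of [1] is a holomorphic description of the one-loop beta function. The free stress tensors of different coordinate charts disagree by the derivative of a cocycle that represents $c_1(X)$ [3]. For $\mathbb{CP}^1$ the disagreement cannot be repaired, and section 3.1 of [1] asserts the same whenever $c_1(X)\neq0$. Later treatments likewise take $c_1$ as the conformal anomaly [5–9].

The mathematical results behind this criterion concern stress tensors under which all local functions on $X$ have dimension zero. But these functions are not elements of the chiral algebra, so conformal invariance does not require this. We will drop the assumption and prove that, for compact $X$, a stress tensor exists if and only if

$$c_1(X)=2\mu(V)\quad\text{in } H^1(X,\Omega^1)\tag{1.1}$$

for some holomorphic vector field $V$. Here $\mu(V)$ is the obstruction to defining the current of $V$ globally. The usual criterion is the case $V=0$.

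The other solutions do occur, even for the ordinary unitary model on a Kähler manifold of positive Ricci curvature. So the general assertion in [1] is false. Moreover, no topological condition can replace it, since the answer jumps within one family of Fano manifolds, where it is decided by stability in the sense of geometric invariant theory.

The underlying idea is familiar from linear sigma models. There, a nonanomalous R-symmetry gives a stress tensor in $Q$-cohomology [10], and such a symmetry may be a combination of anomalous ones, involving for instance a shifting scalar [11] or left-moving fermions [12]. For curved $\beta\gamma$ systems, the closest earlier work is that of Nekrasov [6]. He related the obstruction to a global current to equivariant cohomology and expressed the level of a nonanomalous current through fixed point weights. What we add is the necessary and sufficient condition (1.1), its reduction to fixed point data, and the compact examples, in which there are no left-moving fermions.

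Our results are proved as statements about sheaves of CDO's. Their physical interpretation rests on [1], and we make no claim about instanton corrections.

In section 2, we derive (1.1) and find all stress tensors. In section 3, we evaluate the condition for a class of projective manifolds that includes all Fano manifolds. In section 4, we work out examples.

## 2. Stress Tensors And Anomalous Currents

### 2.1. The Sheaf And Its Currents

Let $X$ be a compact connected complex manifold of dimension $n$, and let $\hat{\mathcal A}=\oplus_{m\geq 0}\hat{\mathcal A}_m$ be a sheaf of CDO's on it. The chiral algebra is $\mathcal A=H^*(X,\hat{\mathcal A})$. We write $N$ for the operator that measures the classical dimension $m$, $\partial$ for the worldsheet derivative, and $a_{(k)}b$ for the coefficient of $(z-z')^{-k-1}$ in $a(z)b(z')$.

On each chart $U_a$, the sheaf is a free $\beta\gamma$ system. We put $p_i=-\beta_i$, so that

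$$p_i(z)\gamma^j(z')\sim \frac{\delta_i^j}{z-z'},\qquad T_a=p_i\,\partial\gamma^i .$$

All products are normal ordered. The free stress tensor $T_a$ has central charge $2n$, with $T_{a(0)}=\partial$ and $T_{a(1)}=N$.

We use two results of [3]. First, a sheaf of CDO's exists if and only if $\mathrm{ch}_2(X)$ vanishes in $H^2(X,\Omega^{2,cl})$. The possible sheaves then form a torsor under $H^1(X,\Omega^{2,cl})$, and the graded automorphisms that fix all functions form the group $H^0(X,\Omega^{2,cl})$. Second (section 9 of [3]), if $g=\partial\gamma_b/\partial\gamma_a$ is the Jacobian matrix on an overlap, then

$$T_a-T_b=\partial\theta_{ab},\qquad \theta_{ab}=\tfrac12\,\mathrm{tr}\,g^{-1}dg .\tag{2.1}$$

Here a one-form $B_i\,d\gamma^i$ is identified with the operator $B_i\,\partial\gamma^i$. We normalize Chern classes so that $2\theta_{ab}$ represents $c_1(X)\in H^1(X,\Omega^1)$.

An operator of dimension one is locally $J=V^ip_i+B_i\partial\gamma^i$. Its zero mode $J_{(0)}$ acts on functions and one-forms by the Lie derivative along $V$. Write $A^i{}_j=\partial_jV^i$, or $A_a$ when the chart matters. If $J'=W^ip_i+C_i\partial\gamma^i$, Wick's theorem gives

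$$T_{a(2)}J=\mathrm{tr}\,A,\qquad J_{(1)}J'=-\partial_jV^i\,\partial_iW^j+B(W)+C(V).\tag{2.2}$$

The map $J\mapsto V$ is independent of the chart and gives an exact sequence $0\to\Omega^1\to\hat{\mathcal A}_1\to TX\to0$. We define $\mu$ as the connecting map in

$$H^0(X,TX)\xrightarrow{\ \mu\ }H^1(X,\Omega^1)\longrightarrow H^1(X,\hat{\mathcal A}_1).\tag{2.3}$$

Thus $\mu(V)$ is represented by $J_a-J_b$, for any local currents $J_a$ that lift $V$. Physically, it is the $Q$-variation of the current of $V$. A closed two-form acts on $J$ by adding its contraction with $V$. Hence, with a suitable sign convention, shifting the sheaf by $\mathcal H\in H^1(X,\Omega^{2,cl})$ has the effect

$$\mu(V)\to\mu(V)+\iota_V\mathcal H.\tag{2.4}$$

Let $\theta$ denote the class of $\theta_{ab}$ in the chiral algebra. By exactness of (2.3), equation (1.1) has a solution precisely when $\theta=0$.

### 2.2. The Exact Criterion

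By a *stress tensor* we mean a global section $T$ of $\hat{\mathcal A}_2$ that has the Virasoro OPE and obeys $T_{(0)}=\partial$ on all local sections. By a *symmetry* we mean a derivation of the sheaf of vertex algebras that commutes with $N$. Our first result is that *the following conditions are equivalent:*

(a) *Equation (1.1) has a solution.*

(b) *There is a stress tensor.*

(c) *Some global section $T$ obeys $T_{(0)}=\partial$ on all local sections.*

(d) *For some global section $T$ and some symmetry $\delta$, the operator $T_{(1)}$ acts on the cohomology $\mathcal A$ as $N+\delta$.*

Condition (d) shows that nothing is gained by asking only for a scaling generator on cohomology. Since (b) implies (c), it suffices to show that (a) implies (b) and (d), and that each of (c) and (d) implies (a).

*Construction Of The Stress Tensor*

Assume (a). Then $V$ has local lifts with $J_a-J_b=\theta_{ab}$, and by (2.1)

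$$T=T_a-\partial J_a\tag{2.5}$$

is globally defined. Since $(\partial J)_{(k)}=-kJ_{(k-1)}$, we have

$$T_{(0)}=\partial,\qquad T_{(1)}=N+\delta,\qquad \delta=J_{a(0)}.\tag{2.6}$$

A zero mode is a derivation, so this proves (d).

To find the OPE, set $[a_\lambda b]=\sum_{k\geq0}\lambda^k a_{(k)}b/k!$. The standard rules are

$$[\partial a_\lambda b]=-\lambda[a_\lambda b],\qquad [a_\lambda\partial b]=(\lambda+\partial)[a_\lambda b],\qquad [a_\lambda b]=-[b_{-\lambda-\partial}a].$$

For $J=J_a$, equation (2.2) and the last rule give

$$\begin{aligned}
[T_{a\,\lambda}J]&=(\lambda+\partial)J+\tfrac12\lambda^2\,\mathrm{tr}A,\\
[J_\lambda T_a]&=\lambda J-\tfrac12(\lambda+\partial)^2\,\mathrm{tr}A,\\
[J_\lambda J]&=(\lambda+\tfrac12\partial)\,J_{(1)}J .
\end{aligned}$$

Combining these with $[T_{a\,\lambda}T_a]=(\partial+2\lambda)T_a+n\lambda^3/6$, we obtain

$$[T_\lambda T]=(\partial+2\lambda)T+\frac n6\lambda^3-\lambda(\lambda+\partial)(\lambda+\tfrac12\partial)f,\tag{2.7}$$

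where $f=\mathrm{tr}A-\mathrm{tr}A^2+2B(V)$.

In particular, $T_{(3)}T=n-6f$. The left side is a global holomorphic function, so $f$ is constant by compactness. Then (2.7) is the Virasoro OPE with $c=2n-12f$, which proves (b).

If $V$ has a zero, at which $A$ has eigenvalues $w_1,\dots,w_n$, we can evaluate $f$ there:

$$c=2\sum_{i=1}^n\left(6w_i^2-6w_i+1\right).\tag{2.8}$$

This is the central charge of free $\beta\gamma$ systems of spins $(1-w_i,w_i)$.

*There Are No Others*

We first show that a local operator $\mathcal O$ of dimension two with $\mathcal O_{(0)}=0$ is a total derivative. By subtracting a derivative, we remove the terms containing $\partial p_i$ or $\partial^2\gamma^i$. This leaves

$$\mathcal O=\tfrac12P^{ij}p_ip_j+R^i_j\,p_i\partial\gamma^j+\tfrac12S_{ij}\partial\gamma^i\partial\gamma^j,$$

with $P$ and $S$ symmetric. Now $\mathcal O_{(0)}\gamma^i=P^{ij}p_j+R^i_j\partial\gamma^j$, so $P=R=0$. Then $\mathcal O_{(0)}p_i$ equals $S_{ij}\partial^2\gamma^j$ plus terms quadratic in $\partial\gamma$, so $S=0$ too.

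Assume (c). Replacing $T$ by its component of dimension two preserves the equation $T_{(0)}=\partial$. By the last paragraph, $T=T_a-\partial J_a$ for some $J_a$. The operator $\partial$ is injective in dimension one, as one sees from the coefficients of $\partial p_i$ and $\partial^2\gamma^i$. So (2.1) forces $J_a-J_b=\theta_{ab}$. The $J_a$ therefore lift a single vector field, and it solves (1.1). This proves (a), and shows that every stress tensor has the form (2.5).

Finally, assume (d). By (2.1), $\partial\theta=0$ in $\mathcal A$. Hence $\theta_{(k)}T=0$ for all $k\ge0$, and skew-symmetry gives $T_{(1)}\theta=0$. On the other hand, $\delta$ acts on functions as some vector field $W$, and so on one-forms as $\mathcal L_W$. The cocycle

$$\mathcal L_W\theta_{ab}=\tfrac12\,d\,(\mathrm{div}_bW-\mathrm{div}_aW)$$

is a coboundary. Thus $0=T_{(1)}\theta=(N+\delta)\theta=\theta$, which is (a).

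### 2.3. Kähler Targets

On a compact Kähler manifold, $\mu$ vanishes on commutators. Indeed, if $J_a$ and $J'_a$ lift $V$ and $W$, then $J_{a(0)}J'_a$ lifts $[V,W]$. For a one-form $B$, skew-symmetry gives $B_{(0)}J'=-\iota_WdB$. Comparing two charts, we get

$$\mu([V,W])=(d\,\iota_V+\iota_Vd)\,\mu(W)-\iota_W\,d\mu(V).$$

Every term vanishes, because Hodge theory makes the maps $d:H^1(X,\Omega^p)\to H^1(X,\Omega^{p+1})$ zero.

So the usual criterion $c_1(X)=0$ is correct for a Kähler manifold whose Lie algebra of holomorphic vector fields is zero or semisimple. This covers $\mathbb{CP}^1$ and the flag manifolds, and explains why the correction is invisible in the standard examples.

## 3. Reduction To Fixed Points

In this section, $X$ is projective, with $H^1(X,\mathcal O)=H^2(X,\mathcal O)=0$, and carries a sheaf of CDO's. The two vanishing conditions hold for every Fano manifold.

The connected automorphism group is then linear algebraic. So every holomorphic vector field is the sum of a *semisimple* one, tangent to the action of an algebraic torus, and a *nilpotent* one, which generates an algebraic action of the additive group. The zero set of a semisimple $V$ is smooth. On each of its components $F$, the endomorphism $A$ decomposes $TX|_F$ into eigenbundles $E_w$.

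We will prove the following. *A stress tensor exists if and only if there is a semisimple vector field $V$, possibly zero, such that*

(i) *the number $\sum_w w(w-1)\,\mathrm{rank}\,E_w$ is the same for all components $F$;*

(ii) *$\sum_w(2w-1)\,c_1(E_w)=0$ in $H^2(F,\mathbb C)$ for each $F$.*

*Any such $V$ solves (1.1).* In particular, the answer does not depend on which sheaf of CDO's is chosen. For $V=0$, the conditions say that $c_1(X)=0$. If the zeros are isolated, they say only that (2.8) takes the same value at every zero.

### 3.1. The Anomaly On An Invariant Curve

Let $V$ be any holomorphic vector field. Take the lifts $J_a=V^ip_i$ and set $\mu_{ab}=J_a-J_b$. Computing $J_{a(1)}J_a$ in both charts with (2.2), and differentiating $\log\det g$ along $V$, we find

$$2\mu_{ab}(V)=\mathrm{tr}A_b^2-\mathrm{tr}A_a^2,\qquad 2\theta_{ab}(V)=\mathrm{tr}A_b-\mathrm{tr}A_a.\tag{3.1}$$

Let $C$ be the normalization of an irreducible invariant curve on which $V$ induces a nonzero vector field $V_C$. Then $1/V_C$ is a meromorphic one-form. A holomorphic cocycle $\xi_b-\xi_a$, with $\xi_a$ meromorphic, has degree equal to the sum of the residues of the $\xi_a$. So (3.1) gives

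$$\deg_C2\mu(V)=\sum\mathrm{Res}\,\frac{\mathrm{tr}A^2}{V_C},\qquad \deg_Cc_1(X)=\sum\mathrm{Res}\,\frac{\mathrm{tr}A}{V_C}.\tag{3.2}$$

For semisimple $V$, we have $C=\mathbb{CP}^1$ and $V_C=\kappa s\,\partial_s$ with $\kappa\ne0$, and this becomes

$$\deg_C2\mu(V)=\frac{\mathrm{tr}A^2(0)-\mathrm{tr}A^2(\infty)}{\kappa},\qquad \deg_Cc_1(X)=\frac{\mathrm{tr}A(0)-\mathrm{tr}A(\infty)}{\kappa}.\tag{3.3}$$

We also need $\mu_{ab}$ at a zero of $V$. Let $Y$ be any local vector field, with lifts $Y_a=Y^ip_i$ and matrices $M_a=(\partial_jY^i)$. The lifts differ by a one-form, whose contraction with $V$ vanishes at the zero. Hence at that point

$$\mu_{ab}(Y)=J_{a(1)}Y_a-J_{b(1)}Y_b=\mathrm{tr}A_bM_b-\mathrm{tr}A_aM_a .$$

There we have $A_b=gA_ag^{-1}$ and $M_b=gM_ag^{-1}+Y(g)g^{-1}$, so

$$\mu_{ab}=\mathrm{tr}\,(A_a\,g^{-1}dg).$$

Now pull this cocycle back to a compact connected manifold $F$ that maps into the zero set. A change of local frames alters it by a coboundary. If $V$ is semisimple, we can choose frames adapted to the eigenbundles $E_w$. If $F$ is a curve and $V$ is arbitrary, we use the generalized eigenbundles, together with flags of subbundles for which $A-w$ is strictly triangular. In either case,

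$$\mu(V)|_F=\sum_w w\,c_1(E_w).\tag{3.4}$$

### 3.2. Derivation Of The Fixed Point Conditions

Since $H^2(X,\mathcal O)=0$, we have $H^1(X,\Omega^1)=H^2(X,\mathbb C)$, and algebraic curves span $H_2(X,\mathbb Q)$. By Borel's fixed point theorem, applied to the Chow variety, every curve is homologous to a sum of curves invariant under a given connected solvable algebraic group. So a class in $H^1(X,\Omega^1)$ vanishes if it has degree zero on all invariant curves.

*Nilpotent Vector Fields*

We claim that $\mu(V)=0$ for nilpotent $V$. On a curve of zeros, every $w$ vanishes and (3.4) applies.

Any other invariant curve has $C=\mathbb{CP}^1$ and $V_C=s^2\partial_s$. The matrix $A$ describes the lift of $V_C$ to the pullback of $TX$. Under a change of frame $k$ it becomes $kAk^{-1}+V_C(k)k^{-1}$, so $\mathrm{tr}A^2$ modulo $s^2$ can be computed in any frame.

The Harder–Narasimhan filtration of the pulled back bundle is invariant, and its quotients have the form $\mathcal O(m)^{\oplus r}$. Two lifts of $V_C$ to such a quotient differ by a global endomorphism, which is a constant matrix. So in a suitable frame, $A$ is block triangular, with diagonal blocks $ms+M$ and $M$ constant. Each $M$ is nilpotent, because the additive group acts algebraically on the fiber at $s=0$. Thus $\mathrm{tr}(ms+M)^2=rm^2s^2$, and the residue in (3.2) vanishes.

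As $\mu$ is linear, if (1.1) has a solution it has a semisimple one.

*Semisimple Vector Fields*

Suppose that a semisimple $V$ solves (1.1). Then (i) follows from (2.8), and (ii) follows from (3.4).

Conversely, assume (i) and (ii), and consider curves invariant under the torus that is the Zariski closure of the flow of $V$. The class $2\mu(V)-c_1(X)$ has degree zero on those contained in the zero set, by (3.4) and (ii). It has degree zero on the others, by (3.3) and (i). So it vanishes, and the proof is complete.

### 3.3. Consequences For Fano Manifolds

*Second Betti Number One*

*A Fano manifold with $b_2=1$ and $\mathrm{ch}_2=0$ has a stress tensor if and only if $\mathrm{tr}A^2$ takes two different values on the zero set of some semisimple vector field.*

If $\mu(V)=0$, then $V$ lifts to a global current $J$, and the constant $J_{(1)}J$ equals $-\mathrm{tr}A^2$ at every zero; this observation is Nekrasov's [6]. So two different values imply that $\mu(V)$ spans $H^1(X,\Omega^1)$, and a multiple of $V$ solves (1.1). Conversely, a semisimple solution of (1.1) is nonzero, so its torus has a one-dimensional orbit. The class $c_1(X)$ has positive degree on the closure of this orbit, and by (3.3), $\mathrm{tr}A^2$ differs at the two ends.

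*Relation To Stability*

*If a Fano manifold has a stress tensor, then with its anticanonical polarization it is not asymptotically Chow semistable.*

By section 2.3, we may assume $n\geq2$. Take $V$ obeying (i) and (ii), and let $x_i$ be the Chern roots of $TX|_F$, with weights $w_i$. For a homogeneous symmetric polynomial $P$, put

$$I(P)=\sum_F\int_F\frac{P(x_1+w_1,\dots,x_n+w_n)}{\prod_{w_i\neq0}(x_i+w_i)}.$$

By Bott's residue formula [13], this vanishes in degree less than $n$ and equals the Chern number in degree $n$. Futaki's theorem, in its form for Fano manifolds [14], says that asymptotic Chow semistability implies $I(\mathrm{Td}_k\,c_1^{n+1-k})=0$ for $1\le k\le n$.

Let $P=\sum x_i^2=3c_1^2-24\,\mathrm{Td}_2$. The cases $k=1,2$ would give $I(Pc_1^{n-1})=0$. But (i), (ii) and $\mathrm{ch}_2(X)=0$ say that on every $F$,

$$\sum_i(x_i+w_i)^2=\sum_i(x_i+w_i)+\text{const},$$

with one common constant. Therefore $I(Pc_1^{n-1})=\int_Xc_1^n>0$, and $X$ is not asymptotically Chow semistable.

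## 4. Examples

### 4.1. Targets With Flux

The simplest example is $X=\mathbb{CP}^1\times\mathbb C/\Lambda$, where $\Lambda$ is a lattice. Let $\gamma,p$ be the fields of the first factor and $u,q$ those of the second. We compose the gluing law for $\mathbb{CP}^1$ [1,2] with the automorphism defined by a multiple of $du\wedge d\gamma/\gamma$:

$$\tilde\gamma=\frac1\gamma,\qquad \tilde u=u,\qquad \tilde p=-\gamma^2p-2\partial\gamma+t\gamma\,\partial u,\qquad \tilde q=q+t\frac{\partial\gamma}\gamma .$$

The free stress tensors obey $T_2-T_1=\partial(\partial\gamma/\gamma)$. For $t\neq0$, therefore,

$$T=T_1-\frac1t\,\partial q=T_2-\frac1t\,\partial\tilde q$$

is a stress tensor, with $c=4$. It has $L_0=N+t^{-1}\partial/\partial u$.

The gluing is invariant under translations of $u$. So the compact group $\mathbb C/\Lambda$ acts holomorphically on each finite-dimensional space $H^j(X,\hat{\mathcal A}_m)$, and must act trivially. Thus $L_0=N$ on $\mathcal A$. Although $c_1(X)\ne0$, the chiral algebra is conformal with its ordinary grading. This model belongs to the general class in section 2 of [1], where unitarity is not imposed.

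A similar effect occurs on $\mathbf S^3\times\mathbf S^3$, the target of an $SU(2)\times SU(2)$ WZW model. As a complex manifold, it is a principal elliptic bundle over $\mathbb{CP}^1\times\mathbb{CP}^1$. It has a connection $(1,0)$-form $\xi$ with $d\xi=x+\tau y$, where $x,y$ are the area forms of the factors and $\tau\notin\mathbb R$. The space $H^1(X,\Omega^1)$ is spanned by $x,y$ with the single relation $x+\tau y=0$ [15]. Hence $c_1=2(x+y)$ is nonzero there, though it vanishes in de Rham cohomology.

Sheaves of CDO's exist, because $\mathrm{ch}_2$ is pulled back from the base, where it is zero. The $(2,1)$-form $\mathcal H=\xi\wedge(x-\tau y)$ is closed, and its contraction with the vertical vector field spans $H^1(X,\Omega^1)$. By (2.4), the sheaves obtained from any given one by the shifts $t\mathcal H$ have stress tensors, with at most one exception.

### 4.2. A Family Of Fano Sixfolds

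Let $S\subset\mathbb P(\Delta)=\mathbb{CP}^{15}$ be the ten-dimensional variety of pure spinors of $Spin(10)$. For a four-dimensional space $K\subset\Delta^*$ of linear forms, let $X_K\subset S$ be their common zero set. These varieties have been studied in [16–18], and we use the following facts from sections 1 and 2 of [17].

- $X_K$ is a smooth sixfold if and only if $K$ contains no pure spinor. We assume this from now on.
- The Lie algebra of holomorphic vector fields on $X_K$ is the stabilizer of $K$ in $\mathfrak{so}_{10}$. It vanishes for general $K$ [18].
- $\mathbb C^4\otimes\Delta^*$ is the degree one part of a $\mathbb Z_4$-grading of $\mathfrak e_8$ whose degree zero part is $\mathfrak{sl}_4\oplus\mathfrak{so}_{10}$.

*Existence Of The Model*

We have $TS=\wedge^2U^*$, where $U$ is the tautological bundle of rank five. Let $H$ be the hyperplane class. The Chern roots $u_i$ of $U^*$ obey $\sum u_i=2H$. They also obey $\sum u_i^2=0$, because $\mathcal O^{10}$ is an extension of $U^*$ by $U$. So $c_1(S)=8H$ and

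$$2\,\mathrm{ch}_2(S)=\sum_{i<j}(u_i+u_j)^2=3\sum u_i^2+\Big(\sum u_i\Big)^2=4H^2 .$$

The normal bundle of $X_K$ is $\mathcal O(1)^{\oplus4}$, whence

$$c_1(X_K)=4H,\qquad \mathrm{ch}_2(X_K)=0 .$$

By the Lefschetz theorem, $X_K$ has $b_2=1$, $b_3=0$, and no torsion in $H^4$. Thus it is a spin Fano manifold with $p_1/2=0$.

On a compact Kähler manifold, $H^j(X,\Omega^{2,cl})$ is the part $F^2H^{j+2}(X,\mathbb C)$ of the Hodge filtration. So $X_K$ has exactly one sheaf of CDO's, which must be that of the ordinary Kähler sigma model. The only graded automorphism of this sheaf that fixes all functions is the identity.

*The Weights*

Let $V$ be a semisimple element of $\mathfrak{so}_{10}$, which we conjugate to a Cartan element $(v_0,\dots,v_4)$. The coordinates $x_I$ on $\Delta$ are labeled by even subsets $I\subset\{0,\dots,4\}$. Put $y_i=-v_i$ for $i\in I$ and $y_i=v_i$ otherwise. Then $Vx_I=hx_I$ with $h=\frac12\sum y_i$. At the corresponding coordinate point of $S$, the weights of $V$ are $-(y_i+y_j)$, $i<j$. Each component of the zero set in $S$ contains a coordinate point, so these formulas describe all zeros.

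Suppose that $V$ preserves $K$, with eigenvalues $m_1,\dots,m_4$. Put $\sigma_1=\sum m_j$ and $\sigma_2=\sum m_j^2$. At a zero on $X_K$, the four equations remove the weights $m_j-h$. The remaining six obey

$$\mathrm{tr}A=-4h-\sigma_1,\qquad \mathrm{tr}A^2=3\sum v_i^2-\sigma_2+2\sigma_1h.\tag{4.1}$$

If $V\neq0$, then $h$ takes at least two values on $X_K$, because $\mathcal O(1)$ is ample. By section 3.3, a stress tensor exists precisely when some such $V$ has $\sigma_1\neq0$.

It follows that *$X_K$ has a stress tensor if and only if $K$ is unstable*, meaning that all $Spin(10)$ invariants of positive degree vanish on its Plücker vector. Indeed, if $\sigma_1\ne0$, the flow of $V$ rescales that vector, so the invariants vanish. Conversely, if they vanish, a basis of $K$ defines an element $e\in\mathbb C^4\otimes\Delta^*$ in the null cone of $SL(4)\times Spin(10)$. By Vinberg's theory [19], $e$ is nilpotent in $\mathfrak e_8$, and the graded Jacobson–Morozov theorem gives a semisimple $(M,V)\in\mathfrak{sl}_4\oplus\mathfrak{so}_{10}$ with $(M,V)e=2e$. Then $V$ preserves $K$, and $\sigma_1=8$ because $M$ is traceless.

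### 4.3. A Conformal Member Of The Family

Smooth unstable sections appear in the classification of [17]. Here is one for which everything can be checked directly. Take $v=(0,1,2,3,4)$, so that $x_I$ has weight $h=5-\sum_{i\in I}i$. Define $X\subset S$ by

$$x_{04}+x_{13}=x_{14}+x_{23}=x_{24}+x_{0123}=x_{34}+x_{0124}=0.\tag{4.2}$$

The four forms have the distinct weights $1,0,-1,-2$.

To prove smoothness, note that the pure spinors in $\mathbb P(K)$ form a closed $\mathbb C^*$-invariant set. If it were nonempty, it would contain a fixed point, and so one of the four forms would be pure. But in each form the two index sets differ in four places. The form is therefore conjugate, under the normalizer of the maximal torus, to $1+e_1\wedge e_2\wedge e_3\wedge e_4$. This is not pure, since a pure spinor with scalar part $1$ is the exponential of a two-form.

None of the numbers $\pm v_i\pm v_j$ with $i\ne j$ vanishes. So the zeros of $V$ on $X$ are isolated, and they are the eight coordinate points whose labels are absent from (4.2):

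| $I$ | $h$ | weights $w_i$ | $\mathrm{tr}A$ | $\mathrm{tr}A^2$ |
|---|---|---|---|---|
| $\emptyset$ | $5$ | $-1,-2,-3,-3,-4,-5$ | $-18$ | $64$ |
| $01$ | $4$ | $1,-1,-2,-2,-3,-7$ | $-14$ | $68$ |
| $02$ | $3$ | $2,1,-1,-1,-4,-7$ | $-10$ | $72$ |
| $03$ | $2$ | $3,2,1,-1,-5,-6$ | $-6$ | $76$ |
| $12$ | $2$ | $3,2,1,-2,-3,-7$ | $-6$ | $76$ |
| $0134$ | $-3$ | $7,5,4,1,-1,-2$ | $14$ | $96$ |
| $0234$ | $-4$ | $7,6,3,2,1,-1$ | $18$ | $100$ |
| $1234$ | $-5$ | $7,5,4,3,2,1$ | $22$ | $104$ |

As a check, the table gives $\sum1/\prod w_i=0$ and $\sum h^6/\prod w_i=12$, the degree of $S$, as Bott's formula requires.

In every row, $\mathrm{tr}A^2-\mathrm{tr}A=82$, in agreement with (4.1). So condition (i) holds, and (ii) is empty. Hence $V$ itself solves (1.1), and the chiral algebra of $X$ has a stress tensor with

$$c=2\cdot6+12\cdot82=996 .$$

The operator $\theta$, represented in the sigma model by the Ricci form, is $Q$-exact here, even though $X$ has Kähler metrics of positive Ricci curvature.

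*Global Definition On The Worldsheet*

The operator $L_0=N+\delta$ of (2.6) is diagonalizable on $\mathcal A$, with integer eigenvalues. To see this, note that in a chart $\delta$ acts on the coefficient functions of an operator as $V^i\partial_i$, plus multiplication by a matrix of functions, plus differential operators that lower the number of $p$'s. So $d\mathcal O/dt=\delta\mathcal O$ is a triangular system of transport equations, which is solved uniquely along the flow lines of $V$. This lifts the flow to the sheaf, and the lift preserves operator products because $\delta$ is a derivation.

Since every $h$ is an integer, the flow on $X$ is the identity at $t=2\pi i$. Its lift is then the identity as well, by section 4.2. We obtain a circle action, generated by $i\delta$, on the Čech complex of the invariant Stein cover $\{x_I\ne0\}$. It descends to each finite-dimensional space $H^j(X,\hat{\mathcal A}_m)$, which proves the claim. We do not assert that $L_0$ is bounded below.

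For $k>0$, the mode $L_k$ lowers $N$ by $k$, so the positive modes act locally nilpotently. These two properties make $\mathcal A$ quasi-conformal in the sense of chapter 6 of [20], whose construction then defines it, independently of coordinates, on every Riemann surface $\Sigma$. The $c_1(\Sigma)c_1(X)$ anomaly of [1] is avoided because the spin of each operator has been shifted by its charge under $\delta$.

Finally, the smooth $X_K$ are parametrized by a connected open subset of a Grassmannian. They are therefore all diffeomorphic, with the same Chern classes. The general member has no holomorphic vector fields and hence no stress tensor, while (4.2) has one. So the existence of a stress tensor is not determined by the topology of the target, even among Fano manifolds with a unique sheaf of CDO's.

## References

[1] E. Witten, "Two-Dimensional Models With (0,2) Supersymmetry: Perturbative Aspects," hep-th/0504078.

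[2] F. Malikov, V. Schechtman, and A. Vaintrob, "Chiral De Rham Complex," math.AG/9803041.

[3] V. Gorbounov, F. Malikov, and V. Schechtman, "Gerbes Of Chiral Differential Operators," math.AG/9906117.

[4] A. Kapustin, "Chiral De Rham Complex And The Half-Twisted Sigma-Model," hep-th/0504074.

[5] V. Gorbounov, O. Gwilliam, and B. Williams, "Chiral Differential Operators Via Batalin-Vilkovisky Quantization," arXiv:1610.09657.

[6] N. Nekrasov, "Lectures On Curved Beta-Gamma Systems, Pure Spinors, And Anomalies," hep-th/0511008, especially section 2.6.7.

[7] P. Cheung, "Chiral Differential Operators On Supermanifolds," arXiv:1009.5479.

[8] M.-C. Tan, "Two-Dimensional Twisted Sigma Models And The Theory Of Chiral Differential Operators," hep-th/0604179.

[9] M.-C. Tan and J. Yagi, "Chiral Algebras Of (0,2) Sigma Models: Beyond Perturbation Theory," arXiv:0801.4782; J. Yagi, "Chiral Algebras Of (0,2) Models," arXiv:1001.0118.

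[10] E. Silverstein and E. Witten, "Global U(1) R-Symmetry And Conformal Invariance Of (0,2) Models," hep-th/9403054; see also M. Dedushenko, "Chiral Algebras In Landau-Ginzburg Models," arXiv:1511.04372.

[11] K. Hori and A. Kapustin, "Duality Of The Fermionic 2d Black Hole And N=2 Liouville Theory As Mirror Symmetry," hep-th/0104202.

[12] A. Gadde, S. Gukov, and P. Putrov, "(0,2) Trialities," arXiv:1310.0818.

[13] R. Bott, "A Residue Formula For Holomorphic Vector-Fields," J. Diff. Geom. **1** (1967) 311.

[14] A. Futaki, "Asymptotic Chow Semi-Stability And Integral Invariants," Int. J. Math. **15** (2004) 967; A. Futaki, H. Ono, and Y. Sano, "Hilbert Series And Obstructions To Asymptotic Semistability," Adv. Math. **226** (2011) 254.

[15] A. Borel, "A Spectral Sequence For Complex Analytic Bundles," appendix to F. Hirzebruch, *Topological Methods In Algebraic Geometry* (Springer, 1966).

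[16] A. Kuznetsov, "On Linear Sections Of The Spinor Tenfold, I," arXiv:1801.00037.

[17] Y. Liu and L. Manivel, "On Linear Sections Of The Spinor Tenfold II," arXiv:2504.21056.

[18] T. Dedieu and L. Manivel, "On The Automorphisms Of Mukai Varieties," arXiv:2105.08984.

[19] E. B. Vinberg, "The Weyl Group Of A Graded Lie Algebra," Math. USSR Izv. **10** (1976) 463; "Classification Of Homogeneous Nilpotent Elements Of A Semisimple Graded Lie Algebra," Selecta Math. Sov. **6** (1987) 15.

[20] E. Frenkel and D. Ben-Zvi, *Vertex Algebras And Algebraic Curves*, second edition (American Mathematical Society, 2004).
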